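\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Baryc}{Baryc}
\DeclareMathOperator{\Cocirc}{Cocirc}
\DeclareMathOperator{\Circ}{Circ}
\newcommand{\oX}{\overline{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Geometry of ample sets by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ample sets, first studied by Lawrence under the name of lopsided sets, are the subsets of $\{-1,+1\}^E$ that shatter exactly as many sets as they have elements. Bandelt, Chepoi, Dress, and Koolen recently proved that a set is ample if and only if its cube complex is weakly convex, that is, an isometric subspace of $\ell_1$-space, and they gave five more equivalent conditions on sign-convexity, gates, and barycenters.

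We give a short proof of the whole theorem, starting from the definition of ampleness. The usual recursion for the number of shattered sets yields both directions, each by one induction on the dimension. No other characterization of ample sets and no existence theorem for geodesics is used. The geodesics that we construct change each coordinate at most once.
\end{abstract}

\maketitle

\section{Introduction}

The set families considered here were found independently by Lawrence \cite{La}, Wiedemann \cite{Wi}, Bollob\'as and Radcliffe \cite{BoRa}, and Dress \cite{Dr}, who called them \emph{lopsided}, \emph{simple}, \emph{extremal}, and \emph{ample}. Bandelt, Chepoi, Dress, and Koolen developed their combinatorics in \cite{Comb} and their geometry in \cite{Geom}. The purpose of this paper is to give a direct proof of the main theorem of \cite{Geom}, which expresses ampleness as a convexity property of a cube complex.

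\subsection*{Ampleness}
Let $E$ be a finite set, $n:=\#E$, and $L\subseteq\{\pm1\}^E$. A set $A\subseteq E$ is \emph{shattered} by $L$ if every map in $\{\pm1\}^A$ extends to a member of $L$. We write $\oX(L)$ for the family of shattered sets and call
$$\delta(L):=\#\oX(L)-\#L$$
the \emph{defect} of $L$. Pajor \cite{Pa} showed that $\delta(L)\ge0$, and $L$ is \emph{ample} when $\delta(L)=0$. The \emph{cubihedron} $|L|$ is the union of those faces of $H(E):=[-1,+1]^E$ whose vertices all lie in $L$.

\begin{example}\label{ex}
For $n\ge1$, an antipodal pair $\{s,-s\}$ shatters the empty set and the $n$ singletons. Hence an ample set containing such a pair has at least $n+1$ elements.
\end{example}

\subsection*{Our results}
Theorem 1 of \cite{Geom}, which is Theorem \ref{main} below, asserts the equivalence of seven conditions. We derive it from the following two statements.

\medskip\noindent
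{\it {\rm(1)} Elimination:} if $K\subseteq\R^E$ satisfies the sign elimination rule called $0$-convexity, then the closed orthants meeting $K$ form an ample set.

\medskip\noindent
{\it {\rm(2)} Staircases:} if $L$ is ample, then one can walk in $|L|$ from any point to any other along axis-parallel segments, using each coordinate direction at most once.

\medskip
For (1), a single elimination shows that the defect is the sum of two defects in dimension $n-1$. For (2), two points with a common coordinate lie in a section of $|L|$, where induction applies. Any other two points are linked through a third one, obtained by moving inside a face or from Example \ref{ex}.

The proof in \cite{Geom} reaches weak convexity by a topological route. It develops finite-path metrics, and uses Menger's theorem to show that closed fiber-connected subsets of powers of suitable real trees are geodesic \cite[Section 4]{Geom}. Both directions also rest on results of \cite{Comb}, in particular on the characterization of ampleness by superisometry. None of this is needed here. The proof below is self-contained, and its only analytic tools are the intermediate and extreme value theorems. The other four theorems of \cite{Geom} also follow quickly.

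\subsection*{Historical note}
The recursion in Lemma \ref{defect} is the standard proof of Pajor's inequality; Moran \cite{Mo} treats both of its forms and their equality cases. The count in Example \ref{ex} is a known way to see that the graph of an ample set is isometric; compare \cite{Gr,MeRo}. Our observation is that the same induction can be run on all points of the cubihedron. Sections of $|L|$ already occur in \cite{Geom}, where their connectedness is used. Breen \cite{Br} relates connected sections of orthogonal polytopes to monotone axis-parallel paths, which may use a direction repeatedly.

Statement (1) is due to Lawrence \cite{La} for convex $K$, and in general it follows from \cite[Theorem 2]{Geom}; see also \cite[Theorem 5]{La}. We prove it by deletion and restriction, as in Zaslavsky's count of the regions of an arrangement \cite{Za}. Restriction to a coordinate hyperplane is also used for \cite[Theorem 4]{Geom}, there in combination with a recursive characterization from \cite{Comb}. In the proof of Theorem \ref{main}, the arguments about gates follow \cite{Geom}, and the passage to sign vectors with equal supports is a device from oriented matroid theory; see \cite[Section 2]{BaChKn}. Chepoi and Maat \cite{ChMa} recently extended the combinatorial theory to Cartesian products, and they quote the metric theorem from \cite{Geom}. We know of no earlier proof of it besides the original one.

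\subsection*{Organization}
Section \ref{prelim} fixes notation and records the recursion. Statements (1) and (2) are proved in Sections \ref{convexities} and \ref{staircases}, and the main theorem in Section \ref{cubihedra}. Section \ref{further}, on which the main theorem does not depend, derives Theorems 2--5 of \cite{Geom}.

\section{Preliminaries}\label{prelim}

\subsection{Maps and sign maps}
Let $d$ be the $\ell_1$-metric on $\R^E$. The \emph{box} $[x,y]$ consists of the points $z$ with $d(x,z)+d(z,y)=d(x,y)$, that is, with $z(e)$ between $x(e)$ and $y(e)$ for every $e$. The sign vector $\sign(x)\in\{\pm1,0\}^E$ is taken coordinatewise. For $K\subseteq\R^E$ and $A\subseteq E$, let $K_A:=\{x|_{E-A}:x\in K\}$ be the projection along $A$; we write $e$ for $\{e\}$. The closed orthants meeting $K$ are recorded by
$$\cL(K):=\{s\in\{\pm1\}^E:\text{ some }x\in K\text{ satisfies }x(e)s(e)\ge0\text{ for all }e\in E\}.$$

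\subsection{Cubihedra and barycenters}
A \emph{face} of $H(E)$ is a set $H(A)\times s$ with $A\subseteq E$ and $s\in\{\pm1\}^{E-A}$. Its \emph{barycenter} equals $0$ on $A$ and $s$ elsewhere. Faces with the same $A$ are \emph{parallel}. The barycenters of the faces of $|L|$ form the set $\Baryc(L)=|L|\cap\{\pm1,0\}^E$.

Call a coordinate $e$ \emph{free} for $x\in H(E)$ if $-1<x(e)<1$. Letting the free coordinates vary gives the smallest face containing $x$, and $x\in|L|$ exactly when all vertices of this face belong to $L$. Hence:
\begin{itemize}
\item[(F)] a point of $|L|$ stays in $|L|$ when its free coordinates are given arbitrary values in $[-1,+1]$.
\end{itemize}
In particular,
\begin{equation}\label{signs}
\sign(|L|)=\Baryc(L)\qquad\text{and}\qquad \cL(|L|)=\cL(\Baryc(L))=L.
\end{equation}

\subsection{Intrinsic metric}
The \emph{intrinsic distance} $d_{|L|}(x,y)$ is the infimum of the $\ell_1$-lengths of paths from $x$ to $y$ in $|L|$, and is $\infty$ if there is no such path. Thus $d_{|L|}\ge d$, with equality on each face of $|L|$. The set $L$ is \emph{isometric} if any $s,s'\in L$ are joined by a path of length $d(s,s')$ made of edges of $|L|$. A face $F$ of $|L|$ is \emph{gated} if each $x\in|L|$ has a \emph{gate} $g\in F$, meaning that
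$$d_{|L|}(x,q)=d_{|L|}(x,g)+d_{|L|}(g,q)\quad\text{for all }q\in F.$$

\subsection{Sections and the defect}
Given $e\in E$, put
$$L^{\pm}:=\{s|_{E-e}:s\in L,\ s(e)=\pm1\}\qquad\text{and}\qquad L^e:=L^+\cap L^-,$$
and note that $L_e=L^+\cup L^-$. The description of $|L|$ by smallest faces gives
\begin{equation}\label{section}
\{x|_{E-e}:x\in|L|,\ x(e)=c\}=
\begin{cases}|L^{\pm}|&\text{if }c=\pm1,\\ |L^e|&\text{if }-1<c<1.\end{cases}
\end{equation}

\begin{lemma}\label{defect}
Let $L\subseteq\{\pm1\}^E$ and $e\in E$. Then
\begin{itemize}
\item[\rm(a)] $\delta(L)\ge\delta(L^+)+\delta(L^-)$;
\item[\rm(b)] $\delta(L)\ge\delta(L_e)+\delta(L^e)$, with equality if $\oX(L^+)\cap\oX(L^-)\subseteq\oX(L^e)$.
\end{itemize}
Consequently, defects are nonnegative, and if $L$ is ample, then so are $L^+$, $L^-$, and $L^e$.
\end{lemma}

\begin{proof}
Let $A\subseteq E-e$. Then $L$ shatters $A$ if and only if $L_e$ does, and $L$ shatters $A\cup e$ if and only if both $L^+$ and $L^-$ shatter $A$. Hence
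$$\#\oX(L)=\#\oX(L_e)+\#\bigl(\oX(L^+)\cap\oX(L^-)\bigr).$$
Also $\#L=\#L^++\#L^-=\#L_e+\#L^e$. Now (a) follows from $\oX(L_e)\supseteq\oX(L^+)\cup\oX(L^-)$, and (b) from $\oX(L^+)\cap\oX(L^-)\supseteq\oX(L^e)$. Defects vanish when $E=\varnothing$, so they are nonnegative by (a) and induction. The last claim then follows from (a) and (b).
\end{proof}

\section{Weak and sign convexities}\label{convexities}

We recall the three convexity notions of \cite{Geom} and show that even the weakest of them produces ample sets.

\begin{definition}[Weak convexity]
A set $K\subseteq\R^E$ is \emph{weakly convex} if it is closed (equivalently, complete) and $K\cap[x,y]\ne\{x,y\}$ for all distinct $x,y\in K$.
\end{definition}

\begin{definition}[Sign-convexity and $0$-convexity]
A set $K\subseteq\R^E$ is \emph{sign-convex} if, whenever $x,y\in K$ and $x(e)y(e)<0$, there is $z\in K$ with $z(e)=0$ and
$$\sign z(f)\in\{\sign x(f),\sign y(f)\}\quad\text{for all $f$ with }x(f)y(f)\ge0.$$
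It is \emph{$0$-convex} if the same holds with the displayed condition replaced by
$$\sign z(f)\in\{0,\sign x(f),\sign y(f)\}\quad\text{for all }f\in E.$$
\end{definition}

The last two properties depend only on $\sign(K)$, and sign-convex sets are $0$-convex. In the definition of $0$-convexity we may allow $x(e)y(e)=0$, since then $z=x$ or $z=y$ will do. It is immediate that $0$-convexity passes to the projections $K_A$ and to intersections with the hyperplanes $\{x:x(e)=0\}$.

\begin{lemma}\label{weak}
Weak convexity implies sign-convexity.
\end{lemma}

\begin{proof}
Let $K$ be weakly convex and $x,y\in K$ with $x(e)<0<y(e)$. Among the pairs $p,q$ in the compact set $K\cap[x,y]$ with $p(e)\le0\le q(e)$, choose one minimizing $d(p,q)$. If $p\ne q$, a third point of $K\cap[p,q]\subseteq K\cap[x,y]$ could replace $p$ or $q$ and decrease the distance. So $p=q$ and $p(e)=0$. Since $p\in[x,y]$, the point $z=p$ has the required signs.
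\end{proof}

\begin{proposition}\label{elim}
If $K\subseteq\R^E$ is $0$-convex, then $L:=\cL(K)$ is ample.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix $e\in E$ and let
$$M:=\cL\bigl(\{x|_{E-e}:x\in K,\ x(e)=0\}\bigr)\subseteq L^e.$$
Both $M$ and $L_e=\cL(K_e)$ are ample by induction.

We claim that \emph{$M$ meets $[s^+,s^-]$ for all $s^+\in L^+$ and $s^-\in L^-$.} Choose $x^\pm\in K$ with $x^-(e)\le0\le x^+(e)$ and $x^\pm(f)s^\pm(f)\ge0$ for $f\ne e$. Applied to $x^+$ and $x^-$, $0$-convexity gives $z\in K$ with $z(e)=0$ and $\sign z(f)\in\{0,s^+(f),s^-(f)\}$ for $f\ne e$. Replacing each zero of $\sign(z)|_{E-e}$ by the corresponding value of $s^+$ yields a member of $M\cap[s^+,s^-]$, as claimed.

Taking $s^+=s^-$ shows that $L^e=M$. Next, let $A$ be shattered by both $L^+$ and $L^-$. Any $u\in\{\pm1\}^A$ has extensions $s^\pm\in L^\pm$, and every point of $[s^+,s^-]$ extends $u$. So $M=L^e$ shatters $A$. Lemma \ref{defect}(b) now gives $\delta(L)=\delta(L_e)+\delta(M)=0$.
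\end{proof}

\section{Staircases}\label{staircases}

In this section we construct the geodesics of an ample cubihedron.

\begin{definition}[Staircase]
A \emph{staircase} from $x$ to $y$ is a polygonal path starting at $x$ that takes, in some order, the coordinates $e$ with $x(e)\ne y(e)$ and moves each from $x(e)$ to $y(e)$ along one axis-parallel segment. It lies in $[x,y]$ and has length $d(x,y)$.
\end{definition}

\begin{proposition}\label{stair}
If $L$ is ample, then any $x,y\in|L|$ are joined by a staircase in $|L|$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n\le1$ the set $|L|$ is empty, a point, or a segment, so let $n\ge2$. If $x(e)=y(e)$ for some $e$, then $x$ and $y$ lie in a common section \eqref{section}. By Lemma \ref{defect} this section is the cubihedron of an ample set, and the induction hypothesis applies.

Suppose that $x$ and $y$ differ in every coordinate. It suffices to find $z\in|L|-\{x,y\}$ with $z(f)\in\{x(f),y(f)\}$ for all $f$. Indeed, such a point shares a coordinate with $x$ and one with $y$, so the first case provides staircases from $x$ to $z$ and from $z$ to $y$. They move disjoint sets of coordinates, and so together they form a staircase.

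If $x$ has a free coordinate $e$, obtain $z$ from $x$ by changing $x(e)$ to $y(e)$. Then $z\in|L|$ by (F), and $z\ne y$ because $n\ge2$. The case where $y$ has a free coordinate is symmetric. Otherwise $x$ and $y$ are antipodal members of $L$. Then $\#L=\#\oX(L)\ge n+1\ge3$ as in Example \ref{ex}, and any third member of $L$ can serve as $z$.
\end{proof}

\section{Weak and sign convexity of cubihedra}\label{cubihedra}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 1]{Geom}}]\label{main}
The following conditions on $L\subseteq\{\pm1\}^E$ are equivalent:
\begin{itemize}
\item[\rm(i)] $L$ is ample;
\item[\rm(ii)] $|L|$ is weakly convex;
\item[\rm(iii)] $|L|$ is sign-convex;
\item[\rm(iv)] $\Baryc(L)$ is sign-convex;
\item[\rm(v)] $L$ is isometric and all faces of $|L|$ are gated with respect to $d_{|L|}$;
\item[\rm(vi)] $d_{|L|}(t_1,t_2)=d(t_1,t_2)$ for all $t_1,t_2\in\Baryc(L)$;
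\item[\rm(vii)] $d_{|L|}(t_1,t_2)=d(t_1,t_2)$ whenever $t_1,t_2$ are barycenters of parallel faces of $|L|$.
\end{itemize}
They hold if and only if $d_{|L|}=d$ on all of $|L|$.
\end{theorem}

\begin{proof}
Assume (i). Proposition \ref{stair} gives (ii) and the equality $d_{|L|}=d$ on $|L|$, which in turn implies (vi). It also gives (v): a staircase between vertices consists of edges, and the gate of $x$ in a face $H(A)\times s$ is the point equal to $x$ on $A$ and to $s$ elsewhere.

The implication (ii)$\Rightarrow$(iii) is Lemma \ref{weak}, (iii)$\Rightarrow$(iv) follows from \eqref{signs}, and (iv)$\Rightarrow$(i) follows from Proposition \ref{elim} and \eqref{signs}. As (vi)$\Rightarrow$(vii) is trivial, it remains to prove (v)$\Rightarrow$(vii)$\Rightarrow$(iv).

\smallskip
(v)$\Rightarrow$(vii). Let $t_1,t_2$ be the barycenters of parallel $k$-dimensional faces $F_1,F_2$ of $|L|$. Any vertex $v$ of $F_2$ is reached from $t_1$ by going straight to the corresponding vertex of $F_1$ and then along a shortest edge path. Since $L$ is isometric, this route has length $k+d(t_1,t_2)=d(t_1,v)$. Thus $d_{|L|}(t_1,v)=k+d(t_1,t_2)$ for every such $v$. The gate of $t_1$ in $F_2$ is therefore equidistant from all vertices of $F_2$, and comparing adjacent vertices shows that it is $t_2$. Hence $d_{|L|}(t_1,t_2)=d_{|L|}(t_1,v)-k=d(t_1,t_2)$.

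\smallskip
(vii)$\Rightarrow$(iv). Let $t_1,t_2\in\Baryc(L)$ and $e\in S:=\{f:t_1(f)t_2(f)=-1\}$. Wherever exactly one of $t_1(f),t_2(f)$ is zero, replace that zero by the other value. By (F) this gives $u_1,u_2\in\Baryc(L)$. They are nonzero and opposite on $S$, and $u_1(f)=u_2(f)\in\{t_1(f),t_2(f)\}$ for $f\notin S$. So they are barycenters of parallel faces, and by (vii) some path in $|L|$ of length less than $d(u_1,u_2)+2$ joins them. This path contains a point $z$ with $z(e)=0$. For $f\notin S$ we have
$$d(u_1,u_2)+2\,|z(f)-u_1(f)|\le d(u_1,z)+d(z,u_2)<d(u_1,u_2)+2.$$
Thus $\sign z(f)=u_1(f)$ if $u_1(f)\ne0$, while $f$ is free for $z$ if $u_1(f)=0$. Set the coordinates of the latter kind to zero and take signs. By (F) the result lies in $\Baryc(L)$. It vanishes at $e$ and agrees with $u_1$ outside $S$, as sign-convexity requires.
\end{proof}

\section{Barycenters, projections, orthants, and cocircuits}\label{further}

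We finish by deriving the other four theorems of \cite{Geom}, numbered as they are there.

\subsection{Barycenters}
For $t,t'\in\{\pm1,0\}^E$ write $t\prec t'$ if $t(e)\in\{0,t'(e)\}$ for all $e$. For $J\subseteq\{\pm1,0\}^E$, let $\up J$ be the set of sign vectors above some member of $J$, and let $[J]$ be the union of the faces with barycenters in $J$. Then $\sign([J])=\up J$ and $\cL(J)=\up J\cap\{\pm1\}^E$. The \emph{grid} is the graph on $\{\pm1,0\}^E$ joining points at distance $1$.

\begin{theorem}\label{bary}
The following conditions on $J\subseteq\{\pm1,0\}^E$ and $L:=\cL(J)$ are equivalent:
\begin{itemize}
\item[\rm(i)] $[J]$ is weakly convex;
\item[\rm(ii)] $\up J$ is sign-convex;
\item[\rm(iii)] $\up J$ is $0$-convex;
\item[\rm(iv)] $J$ is $0$-convex;
\item[\rm(v)] $\up J$ induces an isometric subgraph of the grid;
\item[\rm(vi)] $L$ is ample, $\up J=\Baryc(L)$, and $[J]=|L|$.
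\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{stair}, (vi) implies (i) and (v). Lemma \ref{weak} gives (i)$\Rightarrow$(ii). Also (v)$\Rightarrow$(ii), because a shortest grid path stays in the box of its ends and passes through zero in each coordinate where the ends have opposite signs. The implication (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(iv), replace the vector $z\in\up J$ supplied by $0$-convexity with a member of $J$ below it.

Assume (iv). Then $L$ is ample by Proposition \ref{elim}, and clearly $\up J\subseteq\Baryc(L)$. We show that each $t\in\Baryc(L)$ lies in $\up J$ by induction on its number of zeros. If there are none, then $t\in L\subseteq\up J$. If $t(e)=0$, the two vectors obtained by changing $t(e)$ to $\pm1$ lie above some $j^\pm\in J$. Applying $0$-convexity to $j^+,j^-$ at $e$ gives a member of $J$ below $t$. So $\up J=\Baryc(L)$, whence $[J]=|L|$.
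\end{proof}

\subsection{Projection and dimension}
Let $L^*:=\{\pm1\}^E-L$.

\begin{theorem}\label{proj}
The following conditions on $L\subseteq\{\pm1\}^E$ are equivalent:
\begin{itemize}
\item[\rm(i)] $L$ is ample;
\item[\rm(ii)] $|L|_A=|L_A|$ for every $A\subseteq E$;
\item[\rm(iii)] $\dim|L|_A=\dim|L_A|$ for every $A\subseteq E$.
\end{itemize}
They imply that $L^*$ is ample.
\end{theorem}

\begin{proof}
If $L$ is ample, then $J:=\Baryc(L)_A$ is $0$-convex by Theorem \ref{main}. Since $[J]=|L|_A$ and $\cL(J)=L_A$, Theorem \ref{bary} gives (ii). Trivially (ii)$\Rightarrow$(iii).

Assume (iii) and let $A\in\oX(L)$. Then $|L|_{E-A}$ is a union of faces of $H(A)$ and has dimension $\#A$, so it equals $H(A)$. Thus some point of $|L|$ vanishes on $A$. By (F), $L$ contains all extensions of some map in $\{\pm1\}^{E-A}$, so $E-A\notin\oX(L^*)$. Hence $\#\oX(L)+\#\oX(L^*)\le2^n$, that is, $\delta(L)+\delta(L^*)\le0$. Both $L$ and $L^*$ are therefore ample.
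\end{proof}

\subsection{Orthant intersection pattern}

\begin{theorem}
The ample subsets of $\{\pm1\}^E$ are precisely the sets $\cL(K)$ with $K\subseteq\R^E$ weakly convex, and $K$ can be chosen to be a compact subset of $H(E)$.
\end{theorem}

\begin{proof}
For ample $L$ take $K=|L|$, using Theorem \ref{main} and \eqref{signs}. The converse follows from Lemma \ref{weak} and Proposition \ref{elim}.
\end{proof}

\subsection{Circuits and cocircuits}
Let $\Cocirc(L)$ be the set of $\prec$-minimal members of $\Baryc(L)$, and let $\Circ(L):=\Cocirc(L^*)$. For sets of sign vectors, $0$-convexity is the signed-circuit axiom (SCA) of \cite{Geom}.

\begin{theorem}
Each of $\Baryc(L)$, $\Cocirc(L)$, $\Baryc(L^*)$, and $\Circ(L)$ is $0$-convex if and only if $L$ is ample. Every $0$-convex antichain $J\subseteq\{\pm1,0\}^E$ equals $\Cocirc(L)$ for the ample set $L=\cL(J)$.
\end{theorem}

\begin{proof}
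For $J=\Baryc(L)$ and for $J=\Cocirc(L)$ we have $\cL(J)=L$, $\up J=\Baryc(L)$, and $[J]=|L|$. So the equivalence (iv)$\Leftrightarrow$(vi) of Theorem \ref{bary} settles the first two sets. It settles the other two because, by Theorem \ref{proj}, $L$ is ample exactly when $L^*$ is. Finally, if $J$ is a $0$-convex antichain, then by Theorem \ref{bary} the set $\cL(J)$ is ample and $\Baryc(\cL(J))=\up J$, whose set of minimal members is $J$.
\end{proof}

\end{document}
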